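\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Step}{Step}

\numberwithin{equation}{section}

\title[Permutational semigroups with non-PI algebras]{A Finitely Presented Semigroup with the Permutation Property Whose Algebras Satisfy No Polynomial Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semigroup whose algebra satisfies a polynomial identity has the permutation property of Restivo and Reutenauer. The converse fails for some infinitely generated groups, but it holds for finitely generated groups and for linear semigroups. We prove that it fails for finitely generated semigroups, and even for finitely presented ones. For each $m\geq 2$ we construct a finitely presented semigroup $S_m$ with the permutation property such that $KS_m$ satisfies a polynomial identity exactly when $m$ is a power of the characteristic of the field $K$. Thus $S_6$ is a counterexample over every field.

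We also obtain a counterexample with two generators and quadratic growth, both of which are least possible, and a finitely generated one that is a union of groups. By contrast, the converse is shown to hold for finitely generated inverse semigroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The groups whose algebras satisfy a polynomial identity were determined by Isaacs and Passman; see~\cite{Passman}. The corresponding problem for semigroups has been studied since the 1970s~\cite{Domanov,Zelmanov,OkBook}. There is a basic necessary condition that does not mention the field: for some $n$, every product of $n$ elements must be unchanged by some non-trivial rearrangement of its factors. This is the \emph{permutation property}. Restivo and Reutenauer~\cite{RR} proved that a finitely generated periodic semigroup with this property is finite, in analogy with the theorem that a finitely generated algebraic PI-algebra is finite dimensional. Their work raised the question of whether the permutation property forces the semigroup algebra to be PI; see~\cite{OkNote,OkBook}.

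Without a finiteness assumption it does not. Curzio, Longobardi, Maj and Robinson~\cite{CLMR} showed that the groups with the permutation property are the finite-by-abelian-by-finite groups, and such a group need not have a PI group algebra~\cite{OkNote,OP}. These examples are never finitely generated, because a finitely generated finite-by-abelian-by-finite group is virtually abelian. The answer is also positive for finitely generated periodic semigroups, by~\cite{RR}, and for all semigroups of matrices over a field, by a theorem of Okni\'nski and Putcha~\cite{OP}. What remains is the question in the setting of~\cite{RR}: \emph{if $S$ is a finitely generated semigroup with the permutation property, must $KS$ satisfy a polynomial identity?} To our knowledge this has been open until now. We show that the answer is no, for every field $K$, even if $S$ is finitely presented.

Our method is to write a non-periodic sequence into a finite cyclic group $\langle z\rangle$ by means of relations
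\[ea^ke=z^{\ell(k)}e\qquad (k\geq 0),\]
where $\ell(k)$ is the number of binary digits of $k$. Exchanging two factors in the interior of a long product then changes it only by a power of $z$, and suitably chosen exchanges cancel. On the other hand, a non-trivial character of $\langle z\rangle$ detects the whole sequence and produces matrix units of every size. The role of the rank of a sandwich matrix in PI-theory goes back to Domanov and Zel'manov~\cite{Domanov,Zelmanov}. Prescribing products of the form $ea^ke$ is a familiar way to build finitely generated algebras of small growth; see~\cite{Bell}. To replace the infinitely many relations by finitely many, we let the presentation compute $\ell(k)$ by repeated halving, in the spirit of the machine simulations surveyed in~\cite{KS}.

We begin with a criterion for a product to be permutable. Next we construct the matrix units. We then give the presentation, show that it does not collapse, and determine the fields over which its algebra is PI (Theorem~\ref{main}). The smaller examples follow quickly. The last section treats finitely generated inverse semigroups, where the answer is positive. That proof uses a bound on the number of generators of a maximal subgroup, and a triangularity argument, both from~\cite{Steinberg}.

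\section{The permutation property}
Throughout, $K$ is a field and $KS$ is the ordinary semigroup algebra of $S$, with basis $S$. The Jacobson radical of an algebra $A$ is written $J(A)$.

\begin{Def}[Permutation property]
A sequence $s_1,\ldots,s_n$ in a semigroup $S$ is \emph{permutable} if
\[s_1\cdots s_n=s_{\sigma(1)}\cdots s_{\sigma(n)}\]
for some permutation $\sigma\neq 1$. We say that $S$ has \emph{property $P_n$} if every sequence of length $n$ in $S$ is permutable. It has the \emph{permutation property} if it has $P_n$ for some $n\geq 2$.
\end{Def}

Property $P_n$ passes to subsemigroups. Suppose that a segment of a sequence is cut into non-empty consecutive blocks and that the sequence of block products is permutable. Then the original sequence is permutable. We use this without comment.

An algebra is \emph{PI} if it satisfies a non-zero polynomial identity. In that case it satisfies a multilinear identity in which $x_1\cdots x_n$ has a non-zero coefficient. Evaluating on elements of $S$ shows that $S$ has the permutation property whenever $KS$ is PI.

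We need the following standard facts~\cite{Rowen}. The class of PI-algebras is closed under subalgebras, quotients and finite direct products. If $N$ is a nilpotent ideal of $A$ and $A/N$ is PI, then $A$ is PI. The algebra $M_r(K)$ satisfies no identity of degree less than $2r$. By the Amitsur--Levitzki theorem, matrices of size at most $r$ over a commutative ring satisfy the standard identity of degree $2r$.

The next lemma is our source of permutable sequences.

\begin{Lemma}\label{zerosum}
Let $M$ be a monoid with a central element $z$ such that $z^m=1$. Suppose that $C,I\subseteq M$ satisfy:
\begin{enumerate}
\item the elements of $C$ commute with each other;
\item $CI\cup IC\cup II\subseteq I$;
\item $v_0v_2v_1v_3\in\langle z\rangle v_0v_1v_2v_3$ for all $v_0,v_1,v_2,v_3\in I$.
\end{enumerate}
Then every sequence of $6m+2$ elements of $C\cup I$ is permutable.
\end{Lemma}
\begin{proof}
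Cut the sequence into $3m+1$ consecutive pairs. If both members of some pair lie in $C$, exchange them. Otherwise the products $v_0,\ldots,v_{3m}$ of the pairs all lie in $I$, by (2). For $0\leq j<m$, use (3) to choose $\delta_j\in\mathbb Z/m\mathbb Z$ with
\begin{equation}\label{exchange}
v_{3j}v_{3j+2}v_{3j+1}v_{3j+3}=z^{\delta_j}v_{3j}v_{3j+1}v_{3j+2}v_{3j+3}.
\end{equation}
Two of the $m+1$ partial sums $\delta_0+\cdots+\delta_{r-1}$, with $0\leq r\leq m$, coincide. Hence there is a non-empty set $F$ of indices with $\sum_{j\in F}\delta_j=0$.

Exchange $v_{3j+1}$ and $v_{3j+2}$ for each $j\in F$. The factors $v_0,v_3,\ldots,v_{3m}$ stay in place, so the identities \eqref{exchange} can be applied one after another. The product is multiplied by $\prod_{j\in F}z^{\delta_j}=1$.
\end{proof}

\section{Matrix units from binary digits}
Define $\ell\colon\{0,1,2,\ldots\}\to\{0,1,2,\ldots\}$ by
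\begin{equation}\label{ell}
\ell(0)=0,\qquad \ell(k)=1+\ell(\lfloor k/2\rfloor)\quad (k\geq 1).
\end{equation}
Then $\ell(k+1)-\ell(k)$ is $1$ if $k+1$ is a power of $2$, and is $0$ otherwise.

Fix an integer $m\geq 2$. When we say that $m$ is \emph{a power of the characteristic} of $K$, we mean that $K$ has characteristic $p>0$ and $m$ is a power of $p$.

\begin{Def}[Counting triple]
Elements $a,e,z$ of a monoid $M$ form a \emph{counting triple} modulo $m$ if:
\begin{enumerate}
\item $z$ is central in $M$ and $z^m=1$;
\item the elements $e,ze,\ldots,z^{m-1}e$ are distinct;
\item $ea^ke=z^{\ell(k)}e$ for all $k\geq 0$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{notPI}
Let $a,e,z$ be a counting triple modulo $m$ in $M$, and let $S$ be a subsemigroup of $M$ containing $a$ and $e$. If $m$ is not a power of the characteristic of $K$, then $KS/J(KS)$ is not PI. In particular, $KS$ is not PI.
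\end{Prop}
\begin{proof}
By hypothesis, the algebraic closure of $K$ contains an element $\zeta\neq 1$ with $\zeta^m=1$. Let $\mu$ be its minimal polynomial over $K$ and put $A=KM/\mu(z)KM$. Then $A$ is an algebra over the field $L=K[\zeta]$, with $\zeta$ acting as $z$. We keep the same names for elements of $M$ and their images in $A$.

We first check that $e\neq 0$ in $A$. As a module over $K\langle z\rangle$, the algebra $KM$ is the direct sum of the spans of the $\langle z\rangle$-orbits in $M$. The orbit of $e$ has $m$ elements, so its span is isomorphic to $K[X]/(X^m-1)$, with $e$ corresponding to $1$. Since $\mu$ divides $X^m-1$, we get $e\notin\mu(z)KM$.

Let $B$ be the image of $KS$ in $A$. As $\ell(1)=1$, we have $z^ke=(ea)^ke\in S$ for all $k\geq 0$. Therefore $La^iea^j\subseteq B$ for all $i,j\geq 0$. In $A$ we have
\begin{equation}\label{difference}
ea^k(a-1)e=d(k)e,\qquad\text{where}\quad d(k)=\zeta^{\ell(k+1)}-\zeta^{\ell(k)}.
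\end{equation}
Because $\zeta\neq 1$, the scalar $d(k)$ is non-zero exactly when $k+1$ is a power of $2$.

Let $N\geq 1$. Choose $r\geq 1$ with $N\leq 2^{r-1}$, and put $t=2^r-1$ and $\lambda=d(t)\neq 0$. If $0\leq j,k<N$, then $t-j+k+1$ lies strictly between $2^{r-1}$ and $2^{r+1}$. Hence $d(t-j+k)=\delta_{jk}\lambda$, where $\delta_{jk}$ is the Kronecker delta. Define elements of $B$ by
\[f_{ij}=\lambda^{-1}a^iea^{t-j}(a-1)\qquad (0\leq i,j<N).\]
By \eqref{difference},
\[f_{ij}f_{kl}=\lambda^{-2}a^i\bigl(ea^{t-j+k}(a-1)e\bigr)a^{t-l}(a-1)=\delta_{jk}f_{il}.\]
Moreover, $f_{00}e=e\neq 0$, so $f_{00}$ is a non-zero idempotent. The Jacobson radical contains no non-zero idempotent. Thus the images of the $f_{ij}$ span a copy of $M_N(K)$ in $B/J(B)$.

Since $N$ was arbitrary, $B/J(B)$ is not PI. It is a quotient of $KS/J(KS)$, and the result follows.
\end{proof}

\section{A finitely presented example}

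\subsection{The presentation}
Let $Q$ be the directed graph with vertices $0,1$ and five edges
\[c\colon 0\to 0,\qquad g,h\colon 0\to 1,\qquad a\colon 1\to 1,\qquad b\colon 1\to 0.\]
A \emph{path} is a non-empty word in these edges in which each edge starts where the previous one ends. Paths are read from left to right.

\begin{Def}[The semigroup $S_m$]
Let $S_m$ be the monoid with zero element $\theta$ generated by $a,b,c,g,h,z$, subject to the following relations. The generator $z$ commutes with the other generators and $z^m=1$. If $x,y$ are edges and $xy$ is not a path, then $xy=\theta$. Finally,
\begin{equation}\label{rules}
\begin{aligned}
haa&=ch, &\qquad hb&=gb, &\qquad hab&=gb,\\
cg&=ga, & bga&=zbha, & bgb&=b.
\end{aligned}
\end{equation}
\end{Def}

Adding $1$ and $\theta$ as generators, with the finitely many relations saying that they are an identity and a zero, gives a finite semigroup presentation of $S_m$. Every element of $S_m$ is $\theta$, a power of $z$, or a power of $z$ times a path.

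The relations \eqref{rules} describe a head moving between two occurrences of $b$. In state $h$ it moves right and replaces each pair of $a$'s by one $c$. In state $g$ it moves back and turns the $c$'s into $a$'s. Each new round contributes one factor $z$.

\begin{Def}[Blocks and weights]
A \emph{block} is a path from $0$ to $1$ that does not use $b$. The blocks are thus the words $c^jga^k$ and $c^jha^k$ with $j,k\geq 0$. Their \emph{weights} are
\[\omega(c^jga^k)=\ell(j+k),\qquad \omega(c^jha^k)=\ell(j+\lfloor k/2\rfloor).\]
\end{Def}

\begin{Lemma}\label{reduce}
If $w$ is a block, then $bwb=z^{\omega(w)}b$ in $S_m$. Consequently, every path that begins and ends with $b$ represents an element of $\langle z\rangle b$.
\end{Lemma}
\begin{proof}
The relation $cg=ga$ gives $c^jga^k=ga^{j+k}$. Together with the first three relations of \eqref{rules}, it gives
\begin{equation}\label{halve}
c^jha^kb=c^{j+\lfloor k/2\rfloor}gb=ga^{j+\lfloor k/2\rfloor}b.
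\end{equation}
So it is enough to prove that $bga^kb=z^{\ell(k)}b$ for all $k\geq 0$. For $k=0$ this is a defining relation. For $k\geq 1$, equation \eqref{halve} yields
\[bga^kb=zbha^kb=zbga^{\lfloor k/2\rfloor}b,\]
and we conclude by induction and \eqref{ell}.

A path that begins and ends with $b$ has the form $bw_1bw_2\cdots bw_rb$, where $r\geq 0$ and the $w_i$ are blocks. This proves the second statement.
\end{proof}

We must also know that the relations do not force any further identification among the elements $z^kb$.

\begin{Lemma}\label{distinct}
The elements $b,zb,\ldots,z^{m-1}b$ of $S_m$ are distinct.
\end{Lemma}
\begin{proof}
Call a word $u$ in $a,b,c,g,h,z$ \emph{closed} if deleting all occurrences of $z$ leaves a path that begins and ends with $b$. This path is uniquely of the form $bw_1b\cdots bw_rb$ with $r\geq 0$ and blocks $w_i$. If $z$ occurs $q$ times in $u$, put
\[\Omega(u)=q+\omega(w_1)+\cdots+\omega(w_r)\in\mathbb Z/m\mathbb Z.\]
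We show that applying a defining relation to a closed word, in either direction, gives a closed word with the same value of $\Omega$. The lemma will follow, since $\Omega(z^kb)=k$.

The claim is clear for $z^m=1$ and for the commutation relations. A relation involving $\theta$ cannot be applied to a closed word. Now consider a relation in \eqref{rules}. After deleting $z$, its two sides are paths with the same initial vertex and the same terminal vertex. One side begins with $b$ if and only if the other does, and likewise for ending with $b$. Hence closed words go to closed words.

It remains to compare weights. The first five relations each change one block, as follows.
\[
\begin{array}{c|c|c}
\text{relation}&\text{blocks exchanged}&\text{their weights}\\ \hline
haa=ch&c^jha^{k+2},\ \ c^{j+1}ha^k&\text{both }\ell(j+1+\lfloor k/2\rfloor)\\
hb=gb&c^jh,\ \ c^jg&\text{both }\ell(j)\\
hab=gb&c^jha,\ \ c^jg&\text{both }\ell(j)\\
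cg=ga&c^{j+1}ga^k,\ \ c^jga^{k+1}&\text{both }\ell(j+k+1)\\
bga=zbha&ga^k,\ \ ha^k\quad (k\geq 1)&\ell(k),\ \ \ell(\lfloor k/2\rfloor)
\end{array}
\]
In the last row, the extra $z$ makes up the difference, by \eqref{ell}. The relation $bgb=b$ inserts or deletes the block $g$, which has weight $0$. Thus $\Omega$ is preserved in every case.
\end{proof}

\begin{Cor}\label{triple}
Put $e=bg$. Then $a,e,z$ is a counting triple modulo $m$ in $S_m$.
\end{Cor}
\begin{proof}
Lemma~\ref{reduce} gives $ea^ke=(bga^kb)g=z^{\ell(k)}e$. Since $z^keb=z^kb$, the elements $z^ke$ with $0\leq k<m$ are distinct by Lemma~\ref{distinct}.
\end{proof}

\subsection{The main theorem}

\begin{Prop}\label{permutation}
The semigroup $S_m$ has property $P_{12m+4}$.
\end{Prop}
\begin{proof}
Let $n=12m+4$ and $s_1,\ldots,s_n\in S_m$. If some $s_i$ is $\theta$ or a power of $z$, then it commutes with a neighboring term and we are done. So write $s_i=z^{k_i}w_i$ with $w_i$ a path. As $z$ is central, it suffices to show that $w_1,\ldots,w_n$ is permutable in $S_m$.

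Suppose that some $w_iw_{i+1}$ is not a path. Then $w_iw_{i+1}=\theta$, and exchanging any two of the other terms leaves the product equal to $\theta$.

We may therefore assume that $w_1\cdots w_n$ is a path. Consider the initial vertex of $w_1$ and the terminal vertices of $w_1,\ldots,w_n$. Among these $12m+5$ vertices, at least $6m+3$ are equal to a single vertex $x$. Hence some segment of the sequence can be cut into $6m+2$ consecutive non-empty pieces, each of whose products is a path from $x$ to $x$.

Let $C$ be the set of elements of $S_m$ represented by paths from $x$ to $x$ that do not use $b$. Let $I$ be the set of those represented by paths from $x$ to $x$ that do use $b$. We verify the hypotheses of Lemma~\ref{zerosum}. The set $C$ consists of the positive powers of $c$ if $x=0$, and of $a$ if $x=1$. This gives (1), and (2) is clear.

For (3), let $v_0,v_1,v_2,v_3$ be paths from $x$ to $x$ that use $b$. Write $v_0=pbq$ and $v_3=p'bq'$, where the words $p,q,p',q'$ may be empty. Both $bqv_1v_2p'b$ and $bqv_2v_1p'b$ are paths that begin and end with $b$. By Lemma~\ref{reduce}, the elements $v_0v_1v_2v_3$ and $v_0v_2v_1v_3$ both lie in $\langle z\rangle pbq'$. Since $\langle z\rangle$ is a group, (3) holds. Lemma~\ref{zerosum} now completes the proof.
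\end{proof}

\begin{Thm}\label{main}
For each $m\geq 2$, the semigroup $S_m$ is finitely presented and has the permutation property. For a field $K$, the following are equivalent:
\begin{enumerate}
\item $KS_m$ is PI;
\item $KS_m/J(KS_m)$ is PI;
\item $m$ is a power of the characteristic of $K$.
\end{enumerate}
In particular, there is no field $K$ for which $KS_6$ satisfies a polynomial identity.
\end{Thm}
\begin{proof}
The first sentence follows from the definition of $S_m$ and Proposition~\ref{permutation}. Clearly (1) implies (2). Proposition~\ref{notPI} and Corollary~\ref{triple} show that (2) implies (3).

Assume (3). The element $z-1$ is central and $(z-1)^m=z^m-1=0$, so it generates a nilpotent ideal. Also $KS_m\cong K\times KS_m/K\theta$. It therefore suffices to prove that
\[A=KS_m/(\theta,\,z-1)\]
is PI.

Let $I=AbA$. The algebra $A/I$ is generated, as a unital algebra, by $a,c,g,h$. A word in these four letters with two occurrences of letters from $\{g,h\}$ is not a path. So $g$ and $h$ generate an ideal of $A/I$ with square zero. The quotient by that ideal is commutative, since $ac=0=ca$. Thus $A/I$ is PI.

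Index the rows and columns of $M_2(K)$ by the vertices $0,1$. Send $z$ to the identity matrix, $\theta$ to $0$, and each edge from $i$ to $j$ to the matrix unit $E_{ij}$. This respects the defining relations and so gives a unital homomorphism $\rho\colon A\to M_2(K)$. We claim that
\begin{equation}\label{corner}
bxb=\rho(x)_{01}\,b\qquad (x\in A).
\end{equation}
By linearity we may assume that $x$ is a word in the edges, possibly empty. If $x$ is a path from $0$ to $1$, then both sides equal $b$, by Lemma~\ref{reduce}. Otherwise $bxb$ is not a path and both sides are $0$.

Let $N=\ker\rho$. By \eqref{corner}, we have $bNb=0$, whence $INI=0$ and $(I\cap N)^3=0$. The algebra $A/(I\cap N)$ embeds in the PI-algebra $A/I\times M_2(K)$. It follows that $A$ is PI, and so (3) implies (1).
\end{proof}

\begin{Rmk}[Dependence on the field]
If $p$ is prime, then $KS_p$ is PI exactly when $K$ has characteristic $p$. For a finitely generated group, the PI-property of the group algebra does not depend on the field, since it is equivalent to the group being virtually abelian.
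\end{Rmk}

\subsection{Further examples}
If finite generation is all that is required, the example can be made very small.

\begin{Cor}\label{small}
There is a semigroup $T$ with two generators, quadratic growth and the permutation property such that $KT$ is not PI for any field $K$.
\end{Cor}
\begin{proof}
Let $T$ be the subsemigroup of $S_6$ generated by $a$ and $e=bg$. It inherits the permutation property, and $KT$ is not PI by Proposition~\ref{notPI}. Every product of at most $r$ generators has the form $a^i$ or $z^ka^iea^j$, with $i,j\leq r$ and $0\leq k<6$. So the growth is at most quadratic.

By Bergman's gap theorem~\cite{KL}, the growth of a finitely generated algebra is either at most linear or at least quadratic. In the first case the algebra is PI, by a theorem of Small, Stafford and Warfield~\cite{SSW}. Hence the growth of $T$ is quadratic.
\end{proof}

The last paragraph of the proof shows that no counterexample can grow more slowly. Two generators are needed because a semigroup with one generator is commutative.

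Neither regularity nor the absence of subgroups repairs the implication.

\begin{Example}[A union of groups]\label{regular}
Let $U$ be the set of formal symbols $z^ka^i$ and $z^ka^iea^j$, where $k\in\mathbb Z/6\mathbb Z$ and $i,j\in\mathbb Z$. Multiply them by treating $z$ as central, adding adjacent exponents of $a$, and using the rule $ea^ie=z^{\ell(|i|)}e$. This is associative: however a product is bracketed, each gap between consecutive $e$'s contributes its own power of $z$, independently of the other gaps.

The monoid $U$ is generated by $a,a^{-1},e,z$. Its group of units is the abelian group $C=\{z^ka^i\}$. For fixed $i,j$, the six elements $z^ka^iea^j$ also form a group. Thus $U$ is a union of groups.

Lemma~\ref{zerosum} applies with $I=U\setminus C$, so $U$ has property $P_{38}$. The elements $a,e,z$ form a counting triple modulo $6$. By Proposition~\ref{notPI}, the algebra $KU$ is not PI for any field $K$.
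\end{Example}

\begin{Example}[No idempotents]
Let $T$ be as in Corollary~\ref{small}, and let $T'$ be the subsemigroup of $T\times(\mathbb Z,+)$ generated by $(a,1)$ and $(e,1)$. It has no idempotents, and hence no subgroups. It has the permutation property because $\mathbb Z$ is commutative. Since $KT'$ maps onto $KT$, it is not PI.
\end{Example}

\section{Inverse semigroups}
In view of Example~\ref{regular}, it is natural to ask about finitely generated inverse semigroups. Here the answer is positive. The argument is close to the known descriptions of PI-algebras of inverse semigroups in terms of their principal factors~\cite{OkBook}, and the statement may be familiar to experts. The point is that finite generation gives a bound that is uniform over all maximal subgroups.

We follow~\cite{Lawson} for inverse semigroups. The inverse of $s$ is written $s^*$, and $s\leq t$ means $s=ts^*s$. Idempotents $e,f$ are \emph{$\mathscr D$-equivalent} if $e=s^*s$ and $f=ss^*$ for some $s$. The \emph{maximal subgroup} at $e$ is $G_e=\{s\mid s^*s=e=ss^*\}$.

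\begin{Lemma}\label{groups}
For all $d\geq 1$ and $n\geq 2$, there is a number $q(d,n)$ such that every $d$-generated group with property $P_n$ has an abelian subgroup of index at most $q(d,n)$.
\end{Lemma}
\begin{proof}
By~\cite{CLMR}, a group with the permutation property has a subgroup of finite index with finite commutator subgroup. A finitely generated group with finite commutator subgroup has center of finite index, since each generator has finitely many conjugates. So a finitely generated group with $P_n$ is virtually abelian, and hence finitely presented.

We now use the usual compactness argument for marked groups. Let $F$ be free of rank $d$. Suppose that the groups $F/N_k$ have $P_n$, but that $F/N_k$ has no abelian subgroup of index at most $k$. Passing to a subsequence, we may assume that the characteristic functions of the $N_k$ converge pointwise. The limit is the characteristic function of a normal subgroup $N$.

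Given $n$ elements of $F$, one permutation $\sigma\neq 1$ preserves their product modulo $N_k$ for infinitely many $k$, and hence modulo $N$. Thus $F/N$ has $P_n$. It follows that $F/N$ has an abelian subgroup of some finite index $q$, and that $N$ is the normal closure of a finite set. Then $N\subseteq N_k$ for all large $k$. For such $k$, the group $F/N_k$ has an abelian subgroup of index at most $q$, a contradiction.
\end{proof}

\begin{Thm}\label{inverse}
Let $S$ be a finitely generated inverse semigroup and $K$ a field. Then $KS$ is PI if and only if $S$ has the permutation property.
\end{Thm}
\begin{proof}
Only sufficiency needs proof. Suppose that $S$ has $P_n$ and is generated by $d$ elements.

\begin{Step}\label{incomparable}
Distinct $\mathscr D$-equivalent idempotents of $S$ are incomparable.
\end{Step}
Suppose that $s^*s<ss^*$. Then $s$ and $s^*$ generate a copy of the bicyclic monoid $\langle x,y\mid xy=1\rangle$; see~\cite{Lawson}. This monoid acts on the right of $\{0,1,2,\ldots\}$ by partial maps: $x$ adds $1$, while $y$ subtracts $1$ and is undefined at $0$.

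The element $s_i=y^{i-1}x^i$ is defined at $k$ exactly when $k\geq i-1$, and then sends $k$ to $k+1$. Hence $s_{\sigma(1)}\cdots s_{\sigma(n)}$ is defined at $0$ if and only if $\sigma(k)\leq k$ for all $k$, that is, if and only if $\sigma=1$. This contradicts $P_n$.

\begin{Step}\label{bounded}
Each $\mathscr D$-class of $S$ contains at most $n$ idempotents.
\end{Step}
Suppose that $e_0,\ldots,e_n$ are distinct and $\mathscr D$-equivalent. Choose $s_i$ with $s_is_i^*=e_{i-1}$ and $s_i^*s_i=e_i$. The semigroup $S$ acts on the right of its set of idempotents by partial maps, with $f\cdot s=s^*fs$ defined when $f\leq ss^*$.

By Step~\ref{incomparable}, $e_j\cdot s_i$ is defined exactly when $j=i-1$, and it then equals $e_i$. So $e_0\cdot s_{\sigma(1)}\cdots s_{\sigma(n)}$ is defined if and only if $\sigma=1$. Again this contradicts $P_n$.

\begin{Step}\label{index}
Each maximal subgroup of $S$ has an abelian subgroup of index at most $q=q(dn,n)$.
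\end{Step}
If an inverse semigroup has $d$ generators and the $\mathscr D$-class of $e$ contains $r$ idempotents, then $G_e$ is generated by at most $dr$ elements. This is~\cite[Lemma~6.3]{Steinberg} applied to the Munn representation. The claim follows from Step~\ref{bounded} and Lemma~\ref{groups}.

\begin{Step}
The algebra $KS$ embeds in a direct product of matrix algebras of size at most $nq$ over commutative rings.
\end{Step}
For an idempotent $e$, put $L_e=\{t\in S\mid t^*t=e\}$. The Sch\"utzenberger representation makes $KL_e$ into a $KS$-$KG_e$-bimodule. The left action is
\[s\cdot t=\begin{cases}st&\text{if }tt^*\leq s^*s,\\ 0&\text{otherwise,}\end{cases}\]
and $G_e$ acts by right multiplication. The right action is free, with one orbit for each idempotent that is $\mathscr D$-equivalent to $e$. Let $H_e\leq G_e$ be an abelian subgroup as in Step~\ref{index}. Then $KL_e$ is a free $KH_e$-module of some rank $r_e\leq nq$. We obtain a homomorphism
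\[KS\longrightarrow\prod_e M_{r_e}(KH_e).\]

Injectivity follows from the triangularity argument underlying~\cite[Theorem~5.3]{Steinberg}. Let $u=\sum_t\alpha_tt\neq 0$, let $s$ be maximal among the $t$ with $\alpha_t\neq 0$, and put $e=s^*s$. In $KL_e$, the equality $t\cdot e=s$ holds if and only if $s\leq t$. So the coefficient of $s$ in $u\cdot e$ is $\alpha_s\neq 0$.

By the Amitsur--Levitzki theorem, $KS$ satisfies the standard identity of degree $2nq$.
\end{proof}

\begin{Rmk}
We have not tried to optimize the constant in Proposition~\ref{permutation}, and we do not know the least $n$ for which a finitely generated semigroup with $P_n$ can have a non-PI algebra. Nor do our results characterize the finitely generated semigroups with PI-algebras. Theorem~\ref{main} shows that any such characterization must involve the characteristic of the field.
\end{Rmk}

\end{document}
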